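\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1:}}

\begin{document}
\title{\Large\bf Minimal Dimensions and Signatures for Embedding FLRW Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For every Friedmann--Lema\^{i}tre--Robertson--Walker (FLRW) geometry of dimension $d\ge3$, we determine all the spaces of constant curvature, of any dimension and signature, in which it has a local $C^2$ isometric embedding. No symmetry of the embedding is assumed. One extra spacelike direction together with one extra timelike direction always suffices. When the extra directions all have the same sign, their least number is $0$, $1$, $d-2$ or $d-1$, according to an explicit condition on the scale factor. In particular, the minimal flat spaces that locally embed all four-dimensional $k=0$ spacetimes, or all $k=-1$ spacetimes, are exactly $\E^{4,2}$, $\E^{6,1}$ and $\E^{3,4}$. This corrects the statement in the literature that the general $k=0$ spacetime embeds in six-dimensional Minkowski space. It also gives a necessary and sufficient condition for embedding in anti-de Sitter space of each dimension. Finally, we exhibit a single Ricci-flat Lorentzian space of dimension $d+2$ that embeds all FLRW spacetimes globally, whereas Minkowski space needs dimension $2d-1$ even locally.
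\end{abstract}

\section{Introduction}
The embedding class of a metric is the least number of extra dimensions needed to realize it locally in a flat space. This number can depend strongly on which signatures are allowed. Hyperbolic $n$-space is a hypersurface of Minkowski space, but by a classical theorem of Cartan even a small piece of it needs $n-1$ extra Euclidean dimensions (see \cite{Moore72}). A full solution of an embedding problem should therefore list all the admissible signatures.

Embeddings of FLRW spacetimes in five flat dimensions go back to Robertson \cite{Robertson} and Rosen \cite{Rosen}; see \cite{GS,PS} for later treatments. Akbar \cite{Akbar} described them as unit-speed curves and observed that the general $k=0$ and $k=-1$ geometries are of class two. His Theorems 2.1 and 2.2 assign two timelike directions to the six-dimensional embedding space for $k=-1$, and strictly one for $k=0$. He also gave sufficient conditions for embedding in anti-de Sitter (AdS) space of one higher dimension. He left open whether these are necessary, what can be gained from higher dimensional AdS spaces, and whether a single nonflat Ricci-flat space embeds all or most FLRW models.

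Since then, Huguet, Queva and Renaud \cite{HQR} have given simple embeddings of all FLRW spacetimes in the null cone of $\E^{d,2}$, in line with Brinkmann's theorem on conformally flat metrics \cite{Brinkmann}. Here $\E^{i,j}$ is the flat space with $i$ positive and $j$ negative eigenvalues. Five-dimensional Ricci-flat embedding spaces have been studied by Seahra and Wesson \cite{SW} and by Bona and Bezares \cite{BB}. Their spaces depend on $k$, and the embeddings are subject to an inequality on the scale factor.

In this paper we solve the local problem for each scale factor, each constant ambient curvature and each signature (Theorem 2.1). The main new ingredient is a sharp lower bound, valid for embeddings with no symmetry, when the extra directions all have the same sign. This covers the case of a bulk with one time. The bound shows that a $k=0$ universe with a bounce or a turnaround does \emph{not} embed in six-dimensional Minkowski space, so the signature in Theorem 2.2 of \cite{Akbar} has to be changed. Sections 3 and 4 work out the flat and (anti-)de Sitter cases and answer the two AdS questions. Section 5 answers the Ricci-flat question.

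Our constructions extend the curves of \cite{Akbar}. The algebra behind the lower bound is Moore's method of regular elements \cite{Moore77}, of which we prove the part we need.

\section{FLRW in Spaces of Constant Curvature}
Let $d=n+1\ge3$ and consider
\begin{equation}
g=\sigma\,d\tau^2+a(\tau)^2d\Omega^2_{n,k},\label{flrw}
\end{equation}
where $d\Omega^2_{n,k}$ is the $n$-dimensional Riemannian metric of constant sectional curvature $k$. The scale factor $a$ is positive and smooth ($C^\infty$) on an open interval, and obeys no field equation. Spacetimes have $\sigma=-1$, but we allow $\sigma=+1$ throughout this section.

Fix a real number $c$ and a time $\tau_0$. An \emph{embedding of type} $(s_+,s_-)$ is a $C^2$ isometric embedding of a neighbourhood of a point with $\tau=\tau_0$ in a space of constant curvature $c$, with $s_+$ positive and $s_-$ negative normal directions. Either number can be increased by a totally geodesic inclusion. For $\ep=\pm1$, let $p_\ep$ be the least codimension of an embedding whose normal directions all have sign $\ep$. Define
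\begin{equation}
F=k-\sigma a'^2-ca^2,\qquad G=a''+\sigma ca,\qquad\mbox{so that}\quad F'=-2\sigma a'G.\label{FG}
\end{equation}

As an example, take $\sigma=-1$ and $k=c=0$. The map
\begin{equation}
z_0=\int\sqrt{1+na'^2}\,d\tau,\qquad z_{2j-1}=a\cos x_j,\qquad z_{2j}=a\sin x_j\qquad(1\le j\le n)\label{torus}
\end{equation}
into $\E^{2n,1}$, with $z_0$ timelike, induces $-d\tau^2+a^2\sum dx_j^2$. Thus $p_+\le d-1$ for every scale factor. Although (\ref{torus}) spends a whole plane on each spatial direction, its codimension turns out to be optimal in general.

\head{Theorem 2.1} A smooth embedding of type $(1,1)$ always exists. For each sign $\ep$, the number $p_\ep$ is given by the first line that applies in the following list:
\begin{center}
\begin{tabular}{lll}
(a) & $p_\ep=0$ & if $F=G=0$ near $\tau_0$;\\
(b) & $p_\ep=1$ & if $G^2\le C\ep F$ near $\tau_0$ for some constant $C>0$;\\
(c) & $p_\ep=d-2$ & if $G=0$ near $\tau_0$ and $\ep F(\tau_0)<0$;\\
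(d) & $p_\ep=d-1$ & otherwise.
\end{tabular}
\end{center}
Consequently, an embedding of type $(s_+,s_-)$ exists if and only if
\begin{equation}
s_+\ge p_+,\qquad\mbox{or}\qquad s_-\ge p_-,\qquad\mbox{or}\qquad \min(s_+,s_-)\ge1.
\end{equation}
The value $p_\ep$ is attained by a smooth embedding, except possibly in case (b) when $F$ vanishes to infinite order at $\tau_0$.
\medskip

The exception cannot occur for an analytic scale factor. We prove the upper bounds in Section 2.1 and the lower bounds in Section 2.2.

\subsection{Construction from Curves}
In the following lemma the fiber of (\ref{flrw}) may be any pseudo-Riemannian space of constant curvature $k\in\mathbb R$. A one-dimensional fiber may be assigned any value of $k$.

\head{Lemma 2.2} Let $f$ and $m$ be maps from a neighbourhood of $\tau_0$ to $\E^{s_+,s_-}$, with $f$ of class $C^1$ and $m$ continuous, such that
\begin{equation}
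\ip ff=F,\qquad \ip fm=G,\qquad f'=-\sigma a'm.\label{data}
\end{equation}
Then there is an embedding of type $(s_+,s_-)$, which is smooth if $m$ is smooth.

\head{Proof} Let $\mathcal B$ be a flat space or hyperquadric of curvature $c$ whose tangent spaces are isometric to $\mathbb RT\oplus\E^{s_+,s_-}$, where $\ip TT=\sigma$. Construct a curve $\gamma(\tau)$ in $\mathcal B$ with tangent $T$, together with a moving frame identifying its normal spaces with $\E^{s_+,s_-}$, by solving
\begin{equation}
\nabla_\tau T=m,\qquad \nabla_\tau\nu=-\sigma\ip m\nu T\label{frenet}
\end{equation}
for $T$ and the normal frame vectors $\nu$. In Cartesian coordinates of the flat space containing $\mathcal B$, this is a linear system with continuous coefficients, and it preserves orthonormality. The curve is $C^2$, and it is smooth if $m$ is.

The equation ${\rm Hess}\,w=-cw\,g_{\mathcal B}$ has a solution with any prescribed value and gradient at a point. It is an affine function if $c=0$, and the restriction of a linear function otherwise. Prescribe $w=a(\tau_0)$ and $\nabla w=\sigma a'(\tau_0)T+f(\tau_0)$ at $\gamma(\tau_0)$. The Hessian equation makes $\ip{\nabla w}{\nabla w}+cw^2$ constant, and its value is $\sigma a'^2+F+ca^2=k$. By the curvature formulae for warped products \cite[Ch.~7]{ONeill}, the metric
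\begin{equation}
g_{\mathcal B}+w^2d\Omega^2_{n,k}\label{ambient}
\end{equation}
then has constant curvature $c$ where $w>0$. Indeed, its mixed components are governed by $-{\rm Hess}\,w/w=c\,g_{\mathcal B}$ and its fiber components by $(k-\ip{\nabla w}{\nabla w})/w^2=c$.

Put $u=w\circ\gamma$ and write $\nabla w=\sigma u'T+\psi$ along $\gamma$, with $\psi$ normal. From $\nabla_\tau\nabla w=-cuT$ and (\ref{frenet}) we obtain
\[
u''=-\sigma cu+\ip\psi m,\qquad \psi'=-\sigma u'm.
\]
By (\ref{data}), the pair $(a,f)$ solves the same linear system with the same initial values. Hence $u=a$, and $(\tau,x)\mapsto(\gamma(\tau),x)$ locally embeds (\ref{flrw}) isometrically in (\ref{ambient}). $\Box$

\subsubsection{One normal of each sign}
Take null vectors $\ell,\bar\ell\in\E^{1,1}$ with $\ip\ell{\bar\ell}=1$. By (\ref{FG}), the smooth maps
\[
f=\tfrac12F\ell+\bar\ell,\qquad m=G\ell
\]
satisfy (\ref{data}). This proves the first assertion of Theorem 2.1, which for $c=0$ is known \cite{Brinkmann,HQR}. In case (a), Lemma 2.2 applies with no normals at all.

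\subsubsection{A single normal}
For one normal of sign $\ep$, equations (\ref{data}) ask for scalar functions $\varphi\in C^1$ and $\mu\in C^0$ with
\begin{equation}
\varphi^2=\ep F,\qquad \varphi\mu=\ep G,\qquad \varphi'=-\sigma a'\mu.\label{scalar}
\end{equation}
We use the fact that a nonnegative smooth function of one variable is the square of a $C^1$ function, which may change sign \cite[Sec.~2]{AKLM}. Near a zero of finite order the root can be taken smooth, since the order is even.

In case (b) we have $\ep F\ge0$ near $\tau_0$, and there are three possibilities.

(i) If $F(\tau_0)\ne0$, take $\varphi=\sqrt{\ep F}$ and $\mu=\ep G/\varphi$. The last equation in (\ref{scalar}) follows from (\ref{FG}).

(ii) If $F(\tau_0)=0$ and $a'(\tau_0)\ne0$, take a $C^1$ root $\varphi$ of $\ep F$ and put $\mu=-\sigma\varphi'/a'$. The middle equation follows from (\ref{FG}).

(iii) Suppose $F(\tau_0)=a'(\tau_0)=0$. If $c=0$, then $k=0$ and the inequality in (b) gives $|a''|\le\sqrt C\,|a'|$. Gronwall's inequality makes $a$ constant near $\tau_0$, which is case (a). So let $c\ne0$. The inequality gives $G(\tau_0)=0$, whence $a''(\tau_0)=-\sigma ca(\tau_0)\neq0$. With $y=\tau-\tau_0$ we can write $a'=yb$, where $b$ is smooth and nonzero. By (\ref{FG}), $F=O(y^3)$. Since $\ep F\ge0$, it follows that $\ep F=y^4H$ with $H$ smooth and nonnegative. Take a $C^1$ root $h$ of $H$ and put
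\[
\varphi=y^2h,\qquad \mu=-\sigma(2h+yh')/b.
\]
Then (\ref{scalar}) holds for $y\ne0$ as in (ii), and at $y=0$ by continuity.

Thus $p_\ep\le1$ in case (b), with the stated smoothness. Note that for $c\neq0$ the construction used only two facts: that $\ep F\ge0$ near $\tau_0$, and that $G(\tau_0)=0$ in situation (iii). For $c=0$ and $a'(\tau_0)\ne0$ it used only the first. Since (\ref{scalar}) implies $G^2=\mu^2\ep F$, these conditions are, respectively, equivalent to the inequality in (b).

\subsubsection{Several normals of the same sign}
\head{Lemma 2.3} For every $d\ge2$, all real $k$ and $c$, and all signs $\sigma$ and $\ep$, the metric (\ref{flrw}) has a smooth local embedding in curvature $c$ with $d-1$ normals of sign $\ep$.

\head{Proof} We use induction on $d$. Choose $\kappa$ so that $\ep(\kappa-\sigma a'^2-ca^2)>0$ at $\tau_0$. The fiber embeds locally, with $d-2$ normals of sign $\ep$, in a space with metric $\tilde g$ of constant curvature $\kappa$. For $d=2$ this is our convention on one-dimensional fibers. For $d\ge3$ it is the induction hypothesis, because in geodesic polar coordinates the fiber is itself a $(d-1)$-dimensional metric of the form (\ref{flrw}) with $\sigma=+1$.

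It follows that $g$ embeds locally, with $d-2$ normals of sign $\ep$, in
\begin{equation}
\sigma\,d\tau^2+a^2\tilde g.\label{bigger}
\end{equation}
The functions (\ref{FG}) for (\ref{bigger}) are $F+\kappa-k$ and $G$, and the first has sign $\ep$. By Lemma 2.2 and (i) above, (\ref{bigger}) embeds in curvature $c$ with one further normal of sign $\ep$. $\Box$
\medskip

This is the upper bound in case (d). In case (c), $F$ is constant by (\ref{FG}). Apply Lemma 2.3 to the fiber with target curvature $\kappa=k-F$. Both functions (\ref{FG}) then vanish for (\ref{bigger}), so that metric already has constant curvature $c$. Hence $p_\ep\le d-2$.

\subsection{Tensorial Obstructions}
Consider any embedding with $p$ normals, all of sign $\ep$. Multiplying the normal metric by $\ep$ gives a Euclidean product, which we denote by a dot. The second fundamental form $\alpha$ is continuous and satisfies the Gauss equation.\footnote{Two derivatives suffice. For a map $z$ into a flat space, the identity $\partial_l\ip{z_{ij}}{z_h}-\partial_j\ip{z_{il}}{z_h}=\ip{z_{ij}}{z_{hl}}-\ip{z_{il}}{z_{hj}}$ passes from smooth to $C^2$ maps, in the sense of distributions, by mollification. For an isometric map the $\ip{z_{ij}}{z_h}$ are the smooth Christoffel symbols of $g$, and the identity is the Gauss equation. For $c\ne0$, regard the target as a hyperquadric.}
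Take an orthonormal frame $e_0=\partial_\tau,e_1,\dots,e_n$. Planes tangent to the fiber have curvature $(k-\sigma a'^2)/a^2$, and planes containing $e_0$ have curvature $-\sigma a''/a$. With $A=\ep F/a^2$ and $B=\ep G/a$, the Gauss equation reads
\begin{align}
\alpha_{ih}\cdot\alpha_{jl}-\alpha_{il}\cdot\alpha_{jh}&=A(\delta_{ih}\delta_{jl}-\delta_{il}\delta_{jh}),\label{g1}\\
\alpha_{0j}\cdot\alpha_{il}-\alpha_{0l}\cdot\alpha_{ij}&=0,\label{g2}\\
\alpha_{00}\cdot\alpha_{ij}-\alpha_{0i}\cdot\alpha_{0j}&=-B\delta_{ij},\label{g3}
\end{align}
where Latin indices run from $1$ to $n$.

We recall an observation of Moore \cite{Moore77}. Given a bilinear map $\alpha:V\times V\to\mathbb R^p$, call $X$ \emph{regular} if $\alpha(X,\cdot)$ has maximal rank. Let $N$ and $E$ be the kernel and image of this linear map. Then
\begin{equation}
\alpha(U,Y)\in E\qquad\mbox{for all }U\in V,\ Y\in N.\label{regular}
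\end{equation}
To see this, let the vectors $\alpha(X,Z_j)$ form a basis of $E$. For $\delta\ne0$, the image of $\alpha(X+\delta U,\cdot)$ contains the vectors $\alpha(X+\delta U,Z_j)$ and $\alpha(U,Y)$. If (\ref{regular}) failed, these would be independent for small $\delta$, contradicting maximality.

The next lemma is a version of the umbilic-direction lemma of O'Neill and Moore \cite{ONeill65,Moore77}, in which the form $q$ may be indefinite.

\head{Lemma 2.4} Let $q$ be a nondegenerate symmetric form on $V$ and let $A\ne0$. Let $\alpha:V\times V\to\mathbb R^p$ be symmetric and bilinear, with
\begin{equation}
\alpha(X,Z)\cdot\alpha(U,Y)-\alpha(X,Y)\cdot\alpha(U,Z)=\frac{q(X,Z)q(U,Y)-q(X,Y)q(U,Z)}{A}\label{qq}
\end{equation}
for all arguments. If $p\le\dim V-2$, there is a vector $\eta$ with $\alpha\cdot\eta=q/A$ and $|\eta|^2=1/A$. In particular, $A>0$.

\head{Proof} Take $X$ regular. We have $\dim N\ge2$. For $Y,Z\in N$, equation (\ref{qq}) and nondegeneracy give $q(X,Z)Y=q(X,Y)Z$, so $q(X,\cdot)$ vanishes on $N$. Hence there is $\eta\in E$ with $\alpha(X,Z)\cdot\eta=q(X,Z)/A$ for all $Z\in V$.

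For $Y\in N$, equation (\ref{qq}) now says that $\alpha(U,Y)-q(U,Y)\eta$ is orthogonal to $E$. By (\ref{regular}) it also lies in $E$, so
\begin{equation}
\alpha(U,Y)=q(U,Y)\eta\qquad(U\in V,\ Y\in N).\label{umb}
\end{equation}
Put $D=\alpha\cdot\eta-q/A$. Substituting (\ref{umb}) in (\ref{qq}), with an arbitrary $U'$ in place of $X$, gives
\[
D(U',Z)\,q(U,Y)=D(U,Z)\,q(U',Y).
\]
Thus $D(\cdot,Z)$ is a multiple of $q(\cdot,Y)$ for every nonzero $Y\in N$. Two of the latter forms are independent, so $D=0$. Taking the product of (\ref{umb}) with $\eta$ then gives $|\eta|^2=1/A$. $\Box$

\head{Lemma 2.5} Suppose $p\le d-2$. At each point where $G\ne0$,
\begin{equation}
\ep F>0\qquad\mbox{and}\qquad G^2\le|\alpha_{00}|^2\,\ep F.\label{key}
\end{equation}
Moreover, if $\ep F<0$ at some point, then $p=d-2$.

\head{Proof} Let $B\ne0$, and suppose first that $A=0$. Let $S$ be the span of $e_1,\dots,e_n$, and take $X$, $N$ and $E$ for the restriction of $\alpha$ to $S\times S$. Then $\dim N+\dim E=n$.

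For $Y\in N$ and $U\in S$, the vector $\alpha(U,Y)$ is orthogonal to $E$ by (\ref{g1}) and lies in $E$ by (\ref{regular}). It is therefore zero. Equation (\ref{g3}) now gives $|\alpha(e_0,Y)|^2=B|Y|^2$, so $\alpha(e_0,\cdot)$ is injective on $N$. By (\ref{g2}),
\[
\alpha(e_0,Y)\cdot\alpha(X,Z)=\alpha(e_0,Z)\cdot\alpha(X,Y)=0\qquad(Z\in S),
\]
so $\alpha(e_0,N)$ is orthogonal to $E$. Hence $p\ge\dim N+\dim E=d-1$, a contradiction.

Thus $A\ne0$, and the form $q={\rm diag}(-B,A,\dots,A)$ on the full tangent space is nondegenerate. Equations (\ref{g1})--(\ref{g3}) are precisely (\ref{qq}) for this form. Lemma 2.4 gives $A>0$ and $\alpha_{00}\cdot\eta=-B/A$, where $|\eta|^2=1/A$. The Cauchy--Schwarz inequality yields $B^2\le A|\alpha_{00}|^2$, which is (\ref{key}).

Finally, if $A<0$ and $p\le d-3=n-2$, then Lemma 2.4 applied to (\ref{g1}), with $V=S$ and $q_{ij}=A\delta_{ij}$, gives a contradiction. $\Box$

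\head{Proof of Theorem 2.1} Only the lower bounds remain. If $p=0$, the Gauss equation forces $F=G=0$, which settles case (b). Now suppose there is an embedding with $p\le d-2$. Shrink its domain to the product of an interval $J\ni\tau_0$ and a ball, on which $|\alpha_{00}|^2\le C$ for some $C>0$.

If $\ep F\ge0$ throughout $J$, then (\ref{key}) gives $G^2\le C\ep F$ on $J$, and we are in case (a) or (b).

Otherwise, let $J'$ be a component of the open set $\{\tau\in J:\ep F<0\}$. By (\ref{key}), $G=0$ on $J'$, so $\ep F$ is a negative constant there by (\ref{FG}). Hence $J'$ is also closed in $J$, and $J'=J$. We are then in case (c), and $p=d-2$ by Lemma 2.5.

Therefore $p_\ep\ge d-2$ in case (c), and $p_\ep\ge d-1$ in case (d). $\Box$

\subsection{Smoothness at Zeros of Infinite Order}
The exception in Theorem 2.1 cannot be removed. Following Glaeser's example for square roots \cite{Glaeser}, let
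\[
H=e^{-1/|\tau|}\left(\sin^2(\pi/\tau)+e^{-1/\tau^2}\right),\qquad H(0)=0.
\]
This function is smooth, and positive for $\tau\ne0$, but $(\sqrt H)''(1/j)\sim\pi^2j^4e^{(j^2-j)/2}$ as the integer $j$ tends to infinity. Take $d\ge4$, $\sigma=k=-1$, $c=0$ and $a'=\sqrt{1+H}$. Then $F=H$, and $p_+=1$ at $\tau_0=0$. For any hypersurface embedding, diagonalizing $\alpha_{ij}$ in (\ref{g1}) shows that $a\alpha_{11}=\pm\sqrt H$ for $\tau\neq0$. Such an embedding cannot be $C^4$ near $\tau=0$.

\section{FLRW in Pseudo-Euclidean Spaces}
From now on $\sigma=-1$. For a flat embedding space, $F=a'^2+k$ and $G=a''$.

\subsection{The $k=1$ FLRW}
Here $F>0$, so $p_+=1$, as realized by Robertson's embedding. With timelike normals only, $p_-=d-2$ if $a''=0$ near $\tau_0$, and $p_-=d-1$ otherwise.

\subsection{The $k=-1$ FLRW}
Here $F$ and $a'$ have no common zero. Hence $p_+\le1$ if $a'^2\ge1$ near $\tau_0$. If $a'$ is constant near $\tau_0$ with $|a'|<1$, then $p_+=d-2$. In every other case $p_+=d-1$. Reversing the two inequalities on $a'$ gives $p_-$.

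In particular, where $a'^2$ crosses $1$, a four-dimensional model needs exactly seven dimensions if there is to be only one time.

\subsection{The $k=0$ FLRW}
If $a'(\tau_0)\ne0$, the answer is the same as for $k=1$. If $a'(\tau_0)=0$ and $a$ is not constant near $\tau_0$, case (c) is excluded because $F(\tau_0)=0$. Cases (a) and (b) are excluded by the Gronwall argument in Section 2.1.2. This proves the following.

\head{Theorem 3.1} Let $k=0$ and $a'(\tau_0)=0$, with $a$ not constant near $\tau_0$. Then $p_+=p_-=d-1$. For $d=4$, the only flat space of dimension at most six that embeds the spacetime near $\tau_0$ is $\E^{4,2}$, and the smallest Minkowski space that does so is $\E^{6,1}$.
\medskip

The critical point may be degenerate to any order. The one-time minimum is attained by (\ref{torus}), which is a global immersion, and a global embedding if each $x_j$ has period $2\pi$.

Theorem 3.1 applies to the example $a=3+\sin\tau$ of \cite{Akbar}, and contradicts the signature asserted in Theorem 2.2 there. The construction leading to that assertion treats
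\[
-dt^2+dr^2+d\rho^2+(t+r+\rho)^2(dx^2+dy^2+dz^2)
\]
as the six-dimensional Minkowski metric. However, the gradient of $t+r+\rho$ has squared norm $1$, so the $x$--$y$ plane has sectional curvature $-(t+r+\rho)^{-2}$ and the metric is not flat. The conclusion of \cite{Akbar} that the general $k=0$ geometry is of class two remains true, but with two negative eigenvalues.

\subsection{Spaces That Embed a Whole Class}
\head{Theorem 3.2} Let $k=0$ or $k=-1$. The space $\E^{i,j}$ locally embeds every $d$-dimensional FLRW spacetime with this $k$, at every point, if and only if it contains one of
\begin{equation}
\E^{d,2},\qquad \E^{2d-2,1},\qquad \E^{d-1,d}.\label{three}
\end{equation}
For $k=1$ the corresponding list is $\E^{d,1}$, $\E^{d-1,d}$. The embeddings can be taken smooth.

\head{Proof} The spaces (\ref{three}) correspond to the types $(1,1)$, $(d-1,0)$ and $(0,d-1)$, for which Section 2.1 always gives smooth embeddings. For $k=0,-1$ there are scale factors with $F(\tau_0)=0$ and $G(\tau_0)\ne0$. These have $p_+=p_-=d-1$, which proves necessity. The case $k=1$ follows from Section 3.1. $\Box$

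\section{Embedding FLRW in Anti-de Sitter and de Sitter Spaces}
AdS space of radius $l$ has $c=-1/l^2$, and all normals are spacelike. Thus $\ep=+1$ and
\[
F=a'^2+k+a^2/l^2,\qquad G=a''+a/l^2.
\]
For $k=0,1$ we have $F>0$, which recovers the embeddings in AdS$_{d+1}$ found in \cite{Akbar}. For $k=-1$, the functions $F$ and $a'$ vanish together exactly when $a=l$ and $a'=0$. Theorem 2.1 and the last paragraph of Section 2.1.2 give the full answer.

\head{Proposition 4.1} Let $d\ge4$. A $k=-1$ spacetime embeds near $\tau_0$ in AdS$_{d+1}$ if and only if both of the following hold:
\begin{enumerate}
\item[(1)] $a'^2+a^2/l^2\ge1$ near $\tau_0$;
\item[(2)] if $a(\tau_0)=l$ and $a'(\tau_0)=0$, then $a''(\tau_0)=-1/l$.
\end{enumerate}
If either fails, the smallest AdS space of radius $l$ that embeds it is AdS$_{2d-1}$. The only exceptions are the scale factors equal near $\tau_0$ to $R\cos((\tau-\tau_1)/l)$ with $0<R<l$, for which it is AdS$_{2d-2}$.
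\medskip

So the restriction $a\ne l$ in \cite{Akbar} can be dropped wherever $a'\ne0$. It cannot be dropped altogether: $a=l+\tau^2/l$ satisfies (1) at all times, yet for $d=4$ it needs AdS$_7$ at $\tau=0$.

For de Sitter space of radius $l$ one has $F=a'^2+k-a^2/l^2$ and $G=a''-a/l^2$. For each $k$, including $k=1$, there are scale factors with $F(\tau_0)=0$ and $G(\tau_0)\ne0$. The least dimension of a de Sitter space that locally embeds the whole class is therefore $2d-1$.

\section{Embedding FLRW in a Ricci-flat Space}
We have seen that a Lorentzian space of constant curvature needs dimension $2d-1$ to embed all FLRW spacetimes. For $d\ge4$, a Ricci-flat space can do better. Consider the well-known metric \cite{Birmingham}
\begin{equation}
ds^2=-V\,dt^2+\frac{dr^2}{V}+r^2d\Omega^2_{d,-1},\qquad V=r^{1-d}-1-cr^2,\label{bulk}
\end{equation}
on $\mathbb R\times(0,r_0)\times\mathbb H^d$, where $r_0$ is fixed so that $V>0$ on $(0,r_0)$. For $c=0$ we may take $r_0=1$. The Ricci eigenvalues are
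\[
-\frac{V''}{2}-\frac{d}{2r}V'\qquad\mbox{and}\qquad-\frac{(d-1)(1+V)+rV'}{r^2},
\]
and both equal $(d+1)c$. The curvature $-V''/2$ of the $t$--$r$ plane is not constant. Thus (\ref{bulk}) is an Einstein metric, and for $c=0$ it is Ricci-flat and nonflat.

\head{Theorem 5.1} Every $d$-dimensional FLRW spacetime, with fiber $\mathbb S^{d-1}$, $\E^{d-1}$ or $\mathbb H^{d-1}$ and any smooth positive scale factor, has a global smooth isometric embedding in the fixed $(d+2)$-dimensional Lorentzian space (\ref{bulk}).

\head{Proof} Hyperbolic space contains all three kinds of fiber, as spheres, horospheres and equidistant hypersurfaces. Accordingly, for each $k$ an open subset of $\mathbb H^d$ carries the metric
\[
d\rho^2+S_k(\rho)^2d\Omega^2_{d-1,k},\qquad \rho>0,
\]
where $S_1=\sinh\rho$, $S_0=e^\rho$ and $S_{-1}=\cosh\rho$. Each $S_k$ has a smooth positive inverse on $(1,\infty)$. Define a curve by
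\begin{equation}
r=\frac{r_0a}{r_0+a},\qquad \rho=S_k^{-1}\Big(1+\frac a{r_0}\Big),\qquad
t=\int\sqrt{\frac{1+r'^2/V+r^2\rho'^2}{V}}\;d\tau.
\end{equation}
Since $0<r<r_0$, this curve is smooth for all $\tau$. It satisfies $rS_k(\rho)=a$ and $-Vt'^2+r'^2/V+r^2\rho'^2=-1$. Hence $(\tau,x)\mapsto(t,r,\rho,x)$ induces (\ref{flrw}). Because $t'>0$, the map parametrizes a graph over an open set of the variables $(t,x)$, so it is an embedding. $\Box$
\medskip

The dimension cannot be lowered for embeddings that respect the cosmological symmetry. For $d=4$, the first integral (\ref{integral}) below is the restriction found in \cite{SW,BB}.

\head{Proposition 5.2} The $k=-1$ spacetime with $a=\tau+\sin\tau$, $\tau>0$, is not a smooth hypersurface with homogeneous and isotropic second fundamental form in any Ricci-flat space.

\head{Proof} Let the normal have sign $\ep$, and let the shape operator be ${\rm diag}(\mu,\lambda,\dots,\lambda)$, with entries depending only on $\tau$. Put $K=(a'^2-1)/a^2$ and $L=a''/a$, so that $K'=2(L-K)a'/a$. The contracted Codazzi and Gauss equations are
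\[
\lambda'=(\mu-\lambda)a'/a,\qquad (d-2)(K-\ep\lambda^2)+2(L-\ep\lambda\mu)=0.
\]
Together they show that $a^d(K-\ep\lambda^2)$ is a constant $M$, that is,
\begin{equation}
\ep a^2\lambda^2=a'^2-1-Ma^{2-d}.\label{integral}
\end{equation}
The right side tends to $3$ along $\tau=2j\pi$ and to $-1$ along $\tau=(2j+1)\pi$. The left side cannot take both signs. $\Box$

\section{Conclusion}
It was known that some FLRW geometries need two extra flat dimensions \cite{Akbar}, and that two suffice when one of them is timelike \cite{Brinkmann,HQR}. Theorem 2.1 gives the complete list of admissible dimensions and signatures, for each individual geometry and each constant ambient curvature. With only one time there is a gap: if one extra dimension fails, at least $d-2$ are needed, and exactly $d-1$ unless $a''=ca$. In four dimensions this corrects the signature previously assigned to the $k=0$ class, and it shows that seven is the least dimension of a Minkowski, de Sitter or anti-de Sitter space that locally embeds all models. A single six-dimensional Ricci-flat spacetime embeds all of them globally.

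Three questions are not settled here. The classification in Theorem 2.1 is local, and global one-time embeddings of the noncompact models in flat space may need more dimensions. In case (b), at a zero of $F$ of infinite order, we have determined the least codimension for $C^2$ embeddings but not for $C^\infty$ ones. Finally, the minimality of the dimension $d+2$ in Theorem 5.1 has been shown only for Ricci-flat spaces under the symmetry assumption of Proposition 5.2.

\end{document}
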